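\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{introthm}[1]{\par\medskip\noindent\textbf{Theorem #1.}\itshape}{\par\medskip}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\XX}{\mathcal{X}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\WTrop}{WTrop}

\begin{document}

\title{Weights and the Tropicalization of the Hilbert~Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the tropical Hilbert point of a projective scheme determines its tropical variety together with the weights of all maximal cells. For a scheme of pure dimension, degree $\delta$ and sectional genus $\pi$, the Gotzmann number can be replaced by $\max\{\delta,\binom{\delta-1}{2}+1-\pi\}$, and this bound is sharp. For integral varieties of degree $\delta$, every degree at least $6\delta^{3/2}$ suffices.

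We also show that the tropicalized Hilbert scheme need not contain a subpolyhedron parametrizing tropical varieties bijectively. This remains so after adding any extra structure that is local, or that is determined by the monomial initial ideals.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{AN} Alessandrini and Nesci proved that the tropicalization of a subscheme $X\subset\PP^n$, as a set, depends only on the tropicalization of its point in the Hilbert scheme. This extended a theorem of Speyer and Sturmfels on the Grassmannian \cite{SS}. The point of the Hilbert scheme is the Pl\"ucker vector of the degree $m_0$ part of the ideal of $X$, where $m_0$ is the Gotzmann number. We strengthen the conclusion by recovering the weights, and we lower the degree.

The Hilbert polynomial of an $s$-dimensional scheme is encoded by integers $m_0\ge\dots\ge m_s>0$ (see subsection \ref{ss:hilb}). Put
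\[
\mu_0=m_0,\qquad \mu_j=m_{j-1}\ \ (0<j<s),\qquad
\mu_s=\max\{m_s,\ m_{s-1}-m_s+1\}\ \ (s>0).
\]
Let $\tau_m(X)$ be the tropicalized Pl\"ucker vector of the degree $m$ part of the ideal of $X$. Let $\WTrop(X)$ be the tropical variety with the weights of its maximal cells, of all dimensions. Our main result is the following.

\begin{introthm}{\ref{t:main}}
Let $X,X'\subset\PP^n$ be subschemes all of whose associated components have dimension at least $j$, and let $m\ge\mu_j(X),\mu_j(X')$. If $\tau_m(X)=\tau_m(X')$, then $\WTrop(X)=\WTrop(X')$. Hence, if $H_j\subset\Hilb_n(p)$ is the locus of such subschemes and $m\ge\mu_j(p)$, there is a commutative diagram
\[
\begin{array}{ccc}
H_j & \longleftrightarrow & \{X\subset\PP^n \mid [X]\in H_j\}\\[2pt]
{\scriptstyle\tau_m}\big\downarrow & & \big\downarrow{\scriptstyle\WTrop}\\[2pt]
\tau_m(H_j) & \overset{\Phi}{\longrightarrow} & \{\WTrop(X)\mid [X]\in H_j\}
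\end{array}
\]
with $\Phi$ surjective.
\end{introthm}

The locus $H_0$ is the whole Hilbert scheme, and forgetting the weights for $j=0$ gives the theorem of \cite{AN}. The locus $H_s$ consists of the \emph{pure} schemes. For degree $\delta$ and sectional genus $\pi$ we have
\[
\mu_s=\max\Big\{\delta,\ \binom{\delta-1}{2}+1-\pi\Big\},
\]
whatever $s>0$ and $n$ are. For example, for $\delta$ disjoint $s$-planes $\mu_s=\binom{\delta}{2}+1$, while $m_0$ has order $\delta^{2^s}$. Neither $\mu_0$ nor $\mu_s$ can be lowered by one in the theorem.

The proof rests on a bound that holds for all initial ideals at once.

\begin{introthm}{\ref{t:gen}}
If all associated components of $X$ have dimension at least $j$ and $m\ge\mu_j(X)$, then every initial ideal of the ideal of $X$ is generated by its degree $m$ part outside a closed subset of $\PP^n$ of dimension less than $j$.
\end{introthm}

The schemes showing that $\mu_s$ is sharp are not reduced. For integral varieties $\mu_s$ is at most quadratic in $\delta$, and a different argument does better.

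\begin{introthm}{\ref{t:int}}
If $X,X'\subset\PP^n$ are integral of degree $\delta$, $m\ge6\delta^{3/2}$ and $\tau_m(X)=\tau_m(X')$, then $\WTrop(X)=\WTrop(X')$.
\end{introthm}

Hypersurfaces show that $m\ge\delta$ is necessary here. We have not been able to decide whether it is sufficient.

The map $\Phi$ is not injective. Alessandrini and Nesci observed that for weighted hypersurfaces it becomes bijective on a subpolyhedron. They expected the same for every Hilbert scheme, once a suitable extra structure on tropical varieties is found. We show that this fails for the Hilbert scheme of a plane and a point in $\PP^n$, $n\ge24$. It fails for the weights, for every structure determined by the monomial initial ideals, and for every structure that can be computed separately on disjoint pieces (corollary \ref{c:nogo}).

The closest earlier result on weights is due to Maclagan and Rinc\'on \cite{MR2}. They recover the weights from the tropical scheme of \cite{GG}, that is, from the whole sequence $(\tau_m(X))_{m\ge0}$. The degree bounds for tropical bases in \cite{AN,JS} concern only the underlying set. The link between top-dimensional weights and monomial initial ideals is known from orthant shooting \cite{DFS,Fi}. Our proposition \ref{p:loc} treats cells of all dimensions, and it also recovers Euler characteristics of the kind used by Kennedy-Hunt and Ranganathan \cite{KR}. For smooth curves, the number $\mu_1$ appears in the work of Conca and Sidman \cite{CS} and of Ahn \cite{Ah} on the regularity of lexicographic generic initial ideals.

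Section 2 fixes the notation for Hilbert polynomials and Hilbert points. Section 3 recovers the weights from monomial initial ideals and proves theorem \ref{t:gen}. Section 4 contains theorems \ref{t:main} and \ref{t:int}. Two lemmas used there are proved in section 5. Section 6 gives the examples: multiple structures showing sharpness, and the plane with a point.

\section{Preliminaries}

As in \cite{AN}, $\K$ is an algebraically closed field with a surjective valuation $v:\K^*\to\R$. Its valuation ring is $\OO$ and its residue field is $k$. We put $\tau=-v$ and $\tau(0)=-\infty$. Let $S=\K[x_0,\dots,x_n]$, and let $T$ be the dense torus of $\PP^n$, over $\K$ or over $k$. The subschemes $X,X'$ are closed, nonempty and different from $\PP^n$. Their saturated ideals are $I,I'$. Dimensions are projective.

\subsection{The Hilbert polynomial}\label{ss:hilb}

The Hilbert polynomial of a subscheme of dimension $s$ has a unique expression
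\[
p(x)=g(m_0,\dots,m_s;x)=\sum_{i=0}^s\left[\binom{x+i}{i+1}-\binom{x+i-m_i}{i+1}\right],
\]
and $m_0\ge\dots\ge m_s>0$ \cite{Ha}. The $i$-th summand has leading term $m_ix^i/i!$. The operator $\Delta p(x)=p(x)-p(x-1)$ deletes the first entry, so $\Delta^jp=g(m_j,\dots,m_s;x)$. By Gotzmann's theorem \cite{Go}, a saturated ideal with Hilbert polynomial $p$ is generated in degrees at most $m_0$, and its Hilbert function equals $p$ from degree $m_0-1$ on.

For $s>0$ write $p(x)=\delta\binom{x+s}{s}-e\binom{x+s-1}{s-1}+\cdots$. The sectional genus $\pi$ is defined by $\Delta^{s-1}p=\delta x+1-\pi$. Since $\Delta^{s-1}p=\delta(x+1)-e=\delta x+m_{s-1}-\binom\delta2$, we get
\begin{equation}\label{e:mu}
m_s=\delta,\qquad m_{s-1}=\binom{\delta+1}{2}-e,\qquad
\mu_s=\max\Big\{\delta,\binom\delta2+1-e\Big\}.
\end{equation}
For a graded free module over a polynomial ring in $s+1$ variables, $\delta$ is the rank and $e$ is the sum of the degrees of a basis.

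\subsection{Tropical Hilbert points}\label{ss:points}

For a set $\BB$ of $\dim S_m/I_m$ monomials of degree $m$, let $p_\BB$ be the determinant of their images in $S_m/I_m$. Up to signs and a common factor, these are the Pl\"ucker coordinates of $I_m$. The \emph{tropical Hilbert point} $\tau_m(X)$ is the vector $(\tau(p_\BB))_\BB$, modulo adding a constant. It carries the same information as the set $\tau(I_m)$ of coefficientwise tropicalizations of the elements of $I_m$ (see \cite[\S2]{MR1}). We write $\Trop(\Hilb_n(p))$ for the set of all $\tau_{m_0}(X)$ with $[X]\in\Hilb_n(p)$.

We allow coordinates equal to $-\infty$. This is needed, because some $p_\BB$ often vanishes on the whole Hilbert scheme. For instance, for $p=3x+1$ in $\PP^3$ we have $m_0=4$, and any $13$ quartic monomials divisible by $x_0$ are dependent modulo $I$.

A tropical projective space is divided into strata according to which coordinates are $-\infty$, and so is a product of such spaces. A \emph{subpolyhedron} is a subset meeting each stratum in a finite union of closed polyhedra. The image under $\tau$ of a closed subscheme of a product of projective spaces is a compact subpolyhedron \cite{Pa}, \cite[\S6.2]{MS}.

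\section{Weighted Tropical Varieties}

\subsection{Weights}\label{ss:weights}

Let $\Trop(X)=\tau(X\cap T)$. For $w\in\R^{n+1}$ let $\ini_w(I)\subset k[x_0,\dots,x_n]$ be the initial ideal, and let $X_w=V(\ini_w(I))\cap T$. We use the following standard facts \cite[\S\S2.4, 3.2--3.4]{MS}.

The ideals $I$ and $\ini_w(I)$ have the same Hilbert function. For the trivial valuation on $k$ and small $\epsilon>0$,
\begin{equation}\label{e:iter}
\ini_\eta(\ini_w(I))=\ini_{w+\epsilon\eta}(I).
\end{equation}
We have $w\in\Trop(X)$ if and only if $X_w\ne\emptyset$, and then $\Trop(X_w)$ is the star of $\Trop(X)$ at $w$. The tropicalization of an irreducible variety meeting $T$ is pure of the same dimension.

Call $w$ \emph{regular of dimension $r$} if $\Trop(X)$ coincides near $w$ with an $r$-dimensional affine space. Then the $r$-dimensional components of $X_w$ are translates of one subtorus. The sum of their multiplicities is the \emph{weight} at $w$. It is also the weight of the tropicalization of the $r$-dimensional cycle $[X_w]_r$. We denote by $\WTrop(X)$ the set $\Trop(X)$ with the weights at its regular points.

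\subsection{Monomial initial ideals}

For homogeneous ideals $J,J'$ of $k[x_0,\dots,x_n]$, write $J\sim_jJ'$ if the subschemes they define agree outside a closed set of dimension less than $j$. For $j=0$ this means that the subschemes are equal.

\begin{prop}\label{p:loc}
Suppose that $\ini_\eta(J)\sim_j\ini_\eta(J')$ whenever both are monomial ideals. Let $W=V(J)\cap T$ and $W'=V(J')\cap T$. If $r=\max\{\dim W,\dim W'\}\ge j$, then $[W]_r$ and $[W']_r$ have the same tropicalization as weighted fans.
\end{prop}

\begin{proof}
We use Tevelev's construction \cite{Te}. Choose a smooth projective toric variety $Y$ with torus $T$ such that $t\mapsto t^{-1}V(J)$ and $t\mapsto t^{-1}V(J')$ extend to morphisms from $Y$ to the respective Hilbert schemes. Refine its fan so that the tropicalization of each component of $W$ and $W'$ is a union of cones. (The sign convention for fans is chosen to match $\tau$.) We obtain subschemes $\XX,\XX'\subset Y\times\PP^n$, flat over $Y$ and invariant under the action $t(y,x)=(ty,t^{-1}x)$.

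Let $\ch_i^T$ be the components of the equivariant Chern character, with values in rational equivariant Chow groups \cite{EG}. On a smooth variety, a sheaf supported in codimension at least $c$ has $\ch_i^T=0$ for $i<c$, and $\ch_c^T$ is its codimension $c$ cycle. This is the ordinary statement \cite[Ex.~15.2.16]{Fu} applied to the Borel construction.

Let $y\in Y$ be a fixed point. Approaching $y$ along a general one-parameter subgroup of its cone, we see that $\XX_y$ and $\XX'_y$ are defined by monomial ideals $\ini_\eta(J)$ and $\ini_\eta(J')$, for the same $\eta$. So the kernels of the maps from $\OO_{\XX_y}$ and $\OO_{\XX'_y}$ onto $\OO_{\XX_y\cap\XX'_y}$ are supported in codimension greater than $n-j$. By flatness, it follows that $\ch_i^T(\OO_\XX)$ and $\ch_i^T(\OO_{\XX'})$ have the same restriction to $\{y\}\times\PP^n$ for $i\le n-j$.

On a smooth projective $T$-variety, restriction to the fixed locus is injective on rational equivariant Chow groups \cite[\S3.2]{Br}. Hence the two classes are equal. Forgetting the action, we get
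\[
\ch_i(\OO_\XX)=\ch_i(\OO_{\XX'})\qquad(i\le n-j).
\]

Put $\overline W=\XX\cap(Y\times\{1\})$, so that $\overline W\cap T=W$. The automorphism $(y,x)\mapsto(xy,x)$ of $Y\times T$ fixes $Y\times\{1\}$ and carries $\XX\cap(Y\times T)$ to $\overline W\times T$. Therefore the class of $\OO_\XX$ restricts on $Y\times\{1\}$ to the class of $\OO_{\overline W}$. By flatness the associated points of $\XX$ lie over the generic point of $Y$, so $\overline W$ is the scheme-theoretic closure of $W$. The same holds for $W'$. Thus
\begin{equation}\label{e:ch}
\ch_i(\OO_{\overline W})=\ch_i(\OO_{\overline{W'}})\qquad(i\le n-j).
\end{equation}

For $i=n-r$ this says that $[\overline W]_r$ and $[\overline{W'}]_r$ have the same class on $Y$. The weight of an $r$-dimensional cone is the intersection number of this class with the corresponding orbit closure \cite[\S3]{ST}, \cite[\S6.7]{MS}.
\end{proof}

\subsection{Generators of initial ideals}

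\begin{thm}\label{t:gen}
Suppose that all associated components of $X$ have dimension at least $j$. If $J=\ini_w(I)$ and $m\ge\mu_j(X)$, then $(J_m)\sim_jJ$.
\end{thm}

\begin{proof}
For $j=0$ we argue as in \cite{AN}. By Gotzmann's theorem for $I$ and $J^{\rm sat}$, both $J_m$ and $(J^{\rm sat})_m$ have codimension $p(m)$. So they are equal, and they generate the ideal sheaf of $V(J)$.

Let $j\ge1$. After scaling the variables we may assume $w=0$. Then $J$ is the reduction of $I\cap\OO[x]$, which is compatible with coordinate changes in $GL_{n+1}(\OO)$. Let $J^-$ be generated by the forms of $J$ of degree at most $m$. It defines the same subscheme as $(J_m)$. Choose coordinates $y_0,\dots,y_j,z_1,\dots,z_{n-j}$ over $\OO$ such that:
\begin{enumerate}
\item[(a)] the $y_i$ are algebraically independent modulo every associated prime of $I$, and $S/I$ is finite over $\K[y]$ if $j=s$;
\item[(b)] their reductions are algebraically independent modulo every minimal prime of the module $J/J^-$ of dimension at least $j$;
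\item[(c)] their reductions form a regular sequence on $V(J)$ at their common zeros.
\end{enumerate}
Each condition holds for a general matrix, over $\K$ or over $k$. The lifts of any matrix over $k$ are Zariski dense, so the conditions are compatible. By (a), $S/I$ is torsion-free over $\K[y]$. Put $F=k(y)$. By (b), it suffices to prove $J^-F[z]=JF[z]$.

Cut $V(J)$ by the hyperplanes $y_i=t_iy_0$, $1\le i\le j$, with indeterminates $t_i$. Where $y_0\ne0$, their equations $t_i-y_i/y_0$ form a regular sequence. At the points of the section where $y_0=0$, they form a regular sequence together with $y_0$, by (c). So the section has Hilbert polynomial $\Delta^jp$, and it is the closure of its affine part $y_0\neq0$. Up to extending the field and scaling $z$, the ideal of this affine part is $JF[z]$.

Let $M$ be the initial ideal of $JF[z]$ for a monomial order refining the degree, and let $\BB$ be the set of monomials in $z$ outside $M$. We have just seen that $\BB$ has $\Delta^jp(x)$ elements of degree at most $x$, for large $x$. The elements of $\BB$ are linearly independent over $\K[y]$ in $S/I$. Indeed, a relation can be scaled to have nonzero reduction, and this reduction would be an element of $JF[z]$ supported on $\BB$.

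Let $b$ be a minimal generator of $M$. By lemma \ref{l:rel} below, $I$ contains a nonzero form $f_b$ of degree at most $\mu_j$ which is a $\K[y]$-linear combination of $b$ and $\BB$. Scale it to have nonzero reduction $\bar f_b\in J^-$. Since $\BB$ is a basis of $F[z]/JF[z]$, the form $\bar f_b$ is a nonzero $F$-multiple of the element of the reduced Gr\"obner basis with leading monomial $b$. These elements generate $JF[z]$.
\end{proof}

\section{Applications}

\subsection{Tropicalization of the Hilbert scheme}

\begin{thm}\label{t:main}
Let $X,X'\subset\PP^n$ be subschemes all of whose associated components have dimension at least $j$, and let $m\ge\mu_j(X),\mu_j(X')$. If $\tau_m(X)=\tau_m(X')$, then $\WTrop(X)=\WTrop(X')$. In particular, for $m\ge\mu_j(p)$ the rule $\Phi(\tau_m(X))=\WTrop(X)$ defines a surjection from $\tau_m(H_j)$ onto the set of weighted tropicalizations of members of $H_j$.
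\end{thm}

\begin{proof}
A monomial of degree $m$ lies in $\ini_w(I)$ exactly when it gives the unique maximal term at $w$ of some element of $\tau(I_m)$. Hence, whenever $\ini_w(I)$ and $\ini_w(I')$ are both monomial ideals, they agree in degree $m$. Theorem \ref{t:gen} then gives $\ini_w(I)\sim_j\ini_w(I')$.

Now let $w$ be any point of $\Trop(X)\cup\Trop(X')$. By \eqref{e:iter}, the ideals $\ini_w(I)$ and $\ini_w(I')$ satisfy the hypothesis of proposition \ref{p:loc}. The point $w$ lies on the tropicalization of a component of dimension at least $j$, so $r=\max\{\dim X_w,\dim X'_w\}\ge j$. Therefore $[X_w]_r$ and $[X'_w]_r$ have the same tropicalization, and it is nonzero. So $w$ lies in both tropical varieties, and the weights at $w$ agree if $w$ is regular.
\end{proof}

For $j=0$, equation \eqref{e:ch} and Riemann--Roch give more. For every $w$, and every line bundle $\mathcal L$ on a sufficiently fine smooth projective toric variety, we have $\chi(\overline{X_w},\mathcal L)=\chi(\overline{X'_w},\mathcal L)$.

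\subsection{Integral varieties}

Here we use monomial projections to hypersurfaces, as Hept and Theobald do for tropical bases \cite{HT}. We need the Sturmfels--Tevelev formula: tropicalization of cycles commutes with push-forward along homomorphisms of tori \cite{ST}, \cite[\S13]{Gu}. In the tropical push-forward, each weight is multiplied by the index of the image of the lattice of its cell. We write $\|u\|=\sum|u_i|$.

\begin{thm}\label{t:int}
If $X,X'\subset\PP^n$ are integral of degree $\delta$, $m\ge6\delta^{3/2}$ and $\tau_m(X)=\tau_m(X')$, then $\WTrop(X)=\WTrop(X')$.
\end{thm}

\begin{proof}
If one of the varieties misses $T$, then both ideals contain a monomial and both tropicalizations are empty. So assume that both meet $T$, and use the coordinates $x_i/x_0$. Say that a Laurent polynomial is \emph{small} if its product with some monomial lies in $S_m$. If a small $f$ vanishes on one variety, then a Laurent polynomial with the same tropicalization vanishes on the other.

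Coordinates that are algebraically dependent on a variety of degree $\delta$ satisfy a relation of degree at most $\delta$. So the same sets of coordinates are transcendence bases for $X$ and for $X'$. In particular both have the same dimension $s$. Points are covered by theorem \ref{t:main}, so assume $s>0$. Fix such a basis $y$, let $z$ be the other $c=n-s$ coordinates, and put $d_y=[\K(X):\K(y)]\le\delta$. Primed symbols will refer to $X'$.

For $0\ne u\in\Z^c$ let $f_u(y,\chi)$ be the irreducible relation between $y$ and $\chi=z^u$ on $X$. Its degree in $\chi$ is at most $\delta$. Its total degree in $y$, if positive, equals $[\K(y,\chi):\K(\ell_1,\dots,\ell_{s-1},\chi)]$ for general linear forms $\ell_i$ in $y$. Since $\chi$ is a ratio of monomials in $x_0,\dots,x_n$ of degree at most $\|u\|$, B\'ezout's inequality bounds this by $\delta\|u\|$. Thus $f_u(y,z^u)$ is small when $2\delta\|u\|\le m$, and in particular when $\|u\|\le2\sqrt{2\delta}$.

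For such $u$, the polynomial $f'_u$ divides a polynomial with tropicalization $\tau(f_u)$, and vice versa. Comparing degrees, we get $\tau(f_u)=\tau(f'_u)$ up to an additive constant.

For general $w\in\R^s$ define a measure $\nu_w$ on $\R^c$ as follows. If $(w,q)$ lies in a cell $C$ of $\Trop(X)$ of weight $m_C$, give $q$ the mass $m_Ci_C/d_y$. Here $i_C$ is the index in $\Z^s$ of the projection of the lattice of $C$. By the Sturmfels--Tevelev formula, $\nu_w$ has total mass $1$, so it is supported on at most $\delta$ points. By the same formula, its image $u_*\nu_w$ under the linear form $u$ is the analogous measure for the hypersurface $f_u=0$. That measure depends only on $\tau(f_u)$.

Hence $u_*(\nu_w-\nu'_w)=0$ for all $\|u\|\le2\sqrt{2\delta}$, including $u=0$. Lemma \ref{l:tomo} below gives $\nu_w=\nu'_w$. Subdivide $\Trop(X)\cup\Trop(X')$ compatibly with both, giving weight zero to absent cells. We have proved that
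\[
m_C/d_y=m'_C/d'_y
\]
for each $s$-cell $C$ that projects injectively to the coordinates $y$. Every $s$-cell projects injectively to some $s$ coordinates, and these then form a transcendence basis.

If a basis $\tilde y$ is obtained from $y$ by replacing $y_1$ with $z_1$, then $d_y/d_{\tilde y}=\deg_{\chi}f_u/\deg_{y_1}f_u$ for $u=(1,0,\dots,0)$. This ratio is the same for $X'$. Any two bases are joined by such exchanges, so $d_y/d'_y$ does not depend on $y$. The two tropical cycles are therefore proportional. Both have degree $\delta$ \cite[\S3.6]{MS}, so they are equal.
\end{proof}

\section{Existence of relations and projections of bounded degree}

\subsection{Relations}

\begin{lemma}\label{l:rel}
Let $p=g(m_0,\dots,m_s;x)$ be the Hilbert polynomial of $A=S/I$, and let $1\le j\le s$. Write $S=B[z_1,\dots,z_{n-j}]$ with $B=\K[y_0,\dots,y_j]$. Assume that $A$ is torsion-free over $B$, and finite over $B$ if $j=s$. Let $M\subset\K[z]$ be a monomial ideal and $\BB$ the set of monomials outside $M$. Assume that $\BB$ is $B$-linearly independent in $A$ and has $\Delta^jp(x)$ elements of degree at most $x$, for large $x$.

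Then for each minimal generator $b$ of $M$, the ideal $I$ contains a nonzero form of degree at most $\mu_j$ which is a $B$-linear combination of $b$ and $\BB$.
\end{lemma}

\begin{proof}
The ideal $M\K[y_0,z]$ is saturated and has Hilbert polynomial $g(m_j,\dots,m_s;x)$. Hence $\deg b\le m_j$.

Let $N\subset A$ be the free $B$-module with basis $\BB$. It has the same Hilbert polynomial $p^*$ as $S/MS$, and $\Delta^jp^*=\Delta^jp$. Therefore
\[
p^*=g(m^*_0,\dots,m^*_{j-1},m_j,\dots,m_s;x),\qquad m^*_{j-1}\ge m_j.
\]
The Hilbert polynomial of $A/N$ is $\lambda x^{j-1}/(j-1)!+\cdots$, where $\lambda=m_{j-1}-m^*_{j-1}$.

Consider the homogeneous ideal $\mathfrak a=\{h\in B\mid hb\in N\}$. Up to a shift, $B/\mathfrak a$ embeds in $A/N$. The Hilbert polynomial of $B$ has degree $j$, so $\mathfrak a\ne0$. Thus $b=\sum_{\beta\in\BB}r_\beta\beta$ in $A\otimes_B\K(y)$, with unique $r_\beta\in\K(y)$. Since $A$ is torsion-free, $\mathfrak a$ is generated by the least common denominator $h$ of the $r_\beta$. Comparing the Hilbert polynomials of $B/(h)$ and $A/N$ gives $\deg h\le\lambda$. So the form $hb-\sum hr_\beta\beta\in I$ has degree at most
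\[
\lambda+\deg b\le m_{j-1}-m^*_{j-1}+m_j\le m_{j-1}.
\]
This settles the case $j<s$.

Let $j=s$. Then $\BB\cup\{b\}$ has $\delta+1$ elements and is closed under taking divisors. By \eqref{e:mu}, $\lambda=\sum_{\beta\in\BB}\deg\beta-e$. Suppose first that $\BB\cup\{b\}$ contains two variables. Its degrees, in increasing order, begin with $0,1,1$ and grow by at most one at each step. Their sum is at most $\binom\delta2+1$, and so
\[
\lambda+\deg b\le\binom\delta2+1-e\le\mu_s.
\]

Otherwise $\BB\cup\{b\}=\{1,z_i,\dots,z_i^\delta\}$ for some $i$. Take the characteristic polynomial of $z_i$ on the $\delta$-dimensional space $A\otimes_B\K(y)$. Its coefficients are integral over $B$, so they lie in $B$. Computing in the basis $\BB$ shows that it is a form of degree $\delta\le\mu_s$. It lies in $I$ by the Cayley--Hamilton theorem and torsion-freeness.
\end{proof}

\subsection{Projections}

The convex hull argument in the next proof is classical in discrete tomography (compare \cite{Re}). The point is a bound independent of the dimension.

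\begin{lemma}\label{l:tomo}
Let $D$ be a nonzero signed measure on $\R^c$ supported on at most $N$ points. There is $u\in\Z^c$, possibly zero, with $\|u\|\le\min\{N/2,2\sqrt N\}$ and $u_*D\ne0$.
\end{lemma}

\begin{proof}
We use induction on $c$, the case $c=0$ being trivial. Suppose that the last coordinate takes $l$ values on the support. If $l=1$ we drop that coordinate. If $l\ge2$, choose a value taken at $N'\le N/l$ points, and let $u'\in\Z^{c-1}$ be given by induction for this slice.

The image of $D$ in $\R^2$ under $u'$ and the last coordinate is nonzero, and it is supported on at most $l$ horizontal lines. If $a>0$ and the linear form $(a,b)$ has a unique maximum on this support, then $u=(au',b)$ satisfies $u_*D\ne0$. The right-hand boundary of the convex hull has at most $l-1$ edges. So among any $l$ distinct fractions $b/a$, one has this property.

Taking $a=1$ and $|b|\le l/2$ gives $\|u\|\le\|u'\|+l/2$. This is at most $N/2$, because $u'=0$ if $N'=1$, and $N'+l\le N'l$ otherwise. This proves the lemma for $N\le16$.

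Let $N>16$. If $l\le2\sqrt N$, the same choice gives $\|u\|\le2\sqrt{N/l}+l/2$. This is convex in $l$, and it is at most $2\sqrt N$ at $l=2$ and at $l=2\sqrt N$.

If $l>2\sqrt N$, put $a_0=\lfloor2l/\sqrt N\rfloor$ and $b_0=\lfloor\sqrt N\rfloor$. Both are at least $4$, so $a_0b_0\ge(4/5)^2\cdot2l>l$. The sum of the inverse squares of the primes is less than $1/2$, so at least half of the integer pairs in $[1,a_0]\times[1,b_0]$ are coprime. They give more than $l$ fractions $\pm b/a$. For each of these, $\|u\|\le a_0N/(2l)+b_0\le2\sqrt N$.
\end{proof}

\section{Examples}

\subsection{Sharpness of the bounds}

\begin{prop}
Every $\Hilb_n(p)$ with $0\le\deg p<n$ contains $X,X'$ with $I_{m_0-1}=I'_{m_0-1}$ and $\Trop(X)\ne\Trop(X')$.
\end{prop}

\begin{proof}
Put $m_l=0$ for $l>s$, and let $i$ be the largest index with $m_i=m_0$. Fix $q\in T$ and a flag of linear spaces $q\in\Lambda_{i+1}\subset\dots\subset\Lambda_n=\PP^n$, with $\dim\Lambda_l=l$. For $i\le l<n$ choose a form $F_l$ of degree $m_l-m_{l+1}$ whose tropical hypersurface misses $\tau(q)$. Define $X_i\subset\Lambda_{i+1}$ by $F_i$, and define $X_l\subset\Lambda_{l+1}$ by $F_l$ times the ideal of $X_{l-1}$.

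Step $l$ adds $\deg F_l$ to the entries of index $0,\dots,l$ of the Hilbert polynomial, so $X=X_{n-1}$ has Hilbert polynomial $p$. The form $F_i$ enters only in a generator of degree $m_0$. To get $X'$, replace $F_i$ by a form vanishing at $q$ but not on all of $\Lambda_{i+1}$.
\end{proof}

Part (1) of the next proposition shows that $\mu_s$ is sharp in theorem \ref{t:main}. For $s=1$ its schemes are extremal curves in the sense of \cite{MP}. Part (2) shows that requiring equal Hilbert polynomials could save at most $\delta-3$.

\begin{prop}
Let $s\ge1$ and $n=s+2$.
\begin{enumerate}
\item For $\delta\ge2$ and $t\ge\delta+2$ there are pure $s$-dimensional schemes $X,X'$ with $\deg X=\delta$, $\mu_s(X)=t$ and $\mu_s(X')<t$, such that $I_{t-1}=I'_{t-1}$ and $\WTrop(X)\ne\WTrop(X')$.
\item For $t\ge\delta\ge5$ there are pure $s$-dimensional schemes $X,X'$ of degree $\delta$, with the same Hilbert polynomial and $\mu_s=t+\delta-3$, such that $I_{t-1}=I'_{t-1}$ and $\WTrop(X)\ne\WTrop(X')$.
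\end{enumerate}
\end{prop}

\begin{proof}
Choose linear coordinates $y_0,\dots,y_s,z_1,z_2$ and put $z_3=z_2-y_0$. We can arrange that $\Lambda=V(z_1,z_2)$ and $\Lambda'=V(z_1,z_3)$ have distinct nonempty tropicalizations. Let $B=\K[y]$.

(1) Let $I'=(z_1^2,z_1z_2,z_2^\delta)$. Then $S/I'$ is $B$-free of rank $\delta+1$, with $e=\binom\delta2+1$. So $\mu_s(X')=\delta+1$. Put
\[
I=I'+(\psi),\qquad\psi=y_0^{t-1}z_1+y_1^{t-\delta+1}z_2^{\delta-1}.
\]
Since $z_1\psi,z_2\psi\in I'$, we have $S/I=(S/I')/B\psi$. The coordinates of $\psi$ are coprime, so this module is torsion-free and $X$ is pure. It has degree $\delta$ and $e=\binom\delta2+1-t$, so $\mu_s(X)=t$. The weights on $\Trop(\Lambda)$ are $\delta$ and $\delta+1$.

(2) Let $I^+=(z_1^2,z_1z_2z_3,z_2^2z_3^{\delta-3})$. Then $S/I^+$ is $B$-free with basis $1,z_2,\dots,z_2^{\delta-2},z_1,z_1z_2$. Put $I=I^++(\psi)$ and $I'=I^++(\psi')$, where
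\[
\psi=y_0^{t-2}z_1z_3+y_1^{t-\delta+2}z_2z_3^{\delta-3},\qquad
\psi'=y_0^{t-2}z_1z_2+y_1^{t-\delta+2}z_2^2z_3^{\delta-4}.
\]
Modulo $I^+$ these are annihilated by $(z_1,z_2)$ and $(z_1,z_3)$ respectively, and each has coprime coordinates. As before, $X$ and $X'$ are pure of degree $\delta$. They have the same Hilbert function, with $e=\binom{\delta-1}{2}+3-t$, so $\mu_s=t+\delta-3$. Their cycles are $2\Lambda+(\delta-2)\Lambda'$ and $3\Lambda+(\delta-3)\Lambda'$.
\end{proof}

\subsection{A plane and a point}

Let $p(x)=\binom{x+2}{2}+1=g(2,1,1;x)$ and $n\ge24$. Here $m_0=2$.

\begin{thm}\label{t:nogo}
Let $P\subset\Trop(\Hilb_n(p))$ be a subpolyhedron, or any closed subset. Suppose that every set $\Trop(X)$, with $[X]\in\Hilb_n(p)$, comes from a point of $P$. Then $P$ contains two distinct points $\tau_2(L\sqcup q)$ and $\tau_2(L'\sqcup q')$, where $L,L'$ are planes and $q,q'\in T$ are points, such that
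\[
\tau_1(L)=\tau_1(L'),\qquad\tau(q)=\tau(q')\notin\Trop(L).
\]
Moreover, the two schemes have the same initial ideal at every $w$ outside a finite union of hyperplanes.
\end{thm}

The proof uses a von Staudt type configuration with disconnected realization space, perturbed so that its tropical Pl\"ucker vector is the corank vector of \cite{Sp}. Disconnected initial degenerations of Grassmannians are known \cite{CL}. We need one whose components are distinguished by quadrics and can be approached separately.

\begin{proof}
\emph{Step 1: a configuration.} Choose $\ell\in\{2,3\}$ different from the characteristic of $k$. Let $\zeta$ range over $1$ and one fixed primitive $\ell$-th root of unity. Take indeterminates $a,c_1,c_2,c_3$, put $b=\zeta a$, and form three lists:
\begin{align*}
\alpha:&\quad \alpha_i=a^i,\quad\alpha'_i=c_1b^i\quad(0\le i\le\ell);\\
\beta:&\quad \beta_0=1,\ \ \beta_1=a,\ \ \beta'_0=c_2,\ \ \beta'_1=c_2b,\ \ \beta''_0=c_3,\ \ \beta''_1=c_3a^\ell;\\
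\gamma:&\quad a^i,\quad c_1c_2b^i\quad(1\le i\le\ell),\qquad c_3a^\ell,\quad c_1c_3a^\ell.
\end{align*}
Consider the $4\ell+13\le25$ linear forms
\[
u_1,\ u_2,\ u_3,\qquad u_1-\alpha u_2,\qquad u_2-\beta u_3,\qquad u_1-\gamma u_3,
\]
where $\alpha,\beta,\gamma$ run through their lists. Append copies of $u_1$ to get $n+1$ forms, and let $U_\zeta$ be their $3\times(n+1)$ coefficient matrix.

Up to a monomial factor, each maximal minor of $U_\zeta$ is $0$, $1$, a difference of two entries of one list, or $\alpha\beta-\gamma$. The entries of each list are distinct monomials. Comparing exponents shows that $\alpha\beta$ is proportional to an entry $\gamma$ only for the products in the identities
\begin{equation}\label{e:R}
\alpha_i\beta_0=\alpha_{i-1}\beta_1,\quad
\alpha'_i\beta'_0=\alpha'_{i-1}\beta'_1,\quad
\alpha_\ell\beta''_0=\alpha_0\beta''_1,\quad
\alpha'_\ell\beta''_0=\alpha'_0\beta''_1,
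\end{equation}
where $1\le i\le\ell$. In each of these both sides equal an entry $\gamma$, for both values of $\zeta$. So the matroid of $U_\zeta$ is independent of $\zeta$, and it is unchanged by reduction to $k$.

\emph{Step 2: two paths.} Fix elements $\varpi^t\in\K$ of valuation $t$, and put $\varpi=\varpi^1$. For $t\in[0,1]$ substitute $a=1+\varpi^tc_0$ in $U_\zeta+\varpi E$, where $c_0$ and the entries of $E$ are new indeterminates. For each maximal minor take the least valuation of its coefficients. This gives a vector $\omega_\zeta(t)$ that is finite, continuous and piecewise linear in $t$. Substituting elements of $\OO$ with general residues shows that it is the vector of Pl\"ucker valuations of a plane. At $t=0$, Smith normal form shows that each entry is the corank of the corresponding triple in the matroid. So $\omega_\zeta(0)$ is integral and independent of $\zeta$.

Let $L$ be \emph{any} plane with Pl\"ucker valuations $\omega_\zeta(t)$. Use the restrictions $u_1,u_2,u_3$ of $x_0,x_1,x_2$ as coordinates on $L$. The minors of the resulting matrix, which include its entries up to sign, lie in $\OO$. They are units where the minors of $U_\zeta$ are monomials, and they lie in $\varpi\OO$ where the minors of $U_\zeta$ vanish. Hence, modulo $\varpi$ and up to unit factors, the restrictions of the $x_i$ have the same shape as in Step 1.

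From now on $\alpha_i,\beta_i,\dots\in\OO^*$ denote the coefficients of these restrictions. They satisfy \eqref{e:R} modulo $\varpi$. Put $a_L=\alpha_1/\alpha_0$ and $b_L=\beta'_1/\beta'_0$. Then
\[
a_L^\ell\equiv\alpha_\ell/\alpha_0\equiv\beta''_1/\beta''_0\equiv\alpha'_\ell/\alpha'_0\equiv b_L^\ell\pmod\varpi.
\]
At most one linear factor of $a_L^\ell-b_L^\ell$ is a non-unit. So $a_L-b_L$ is either a unit or an element of $\varpi\OO$.

For $t>0$, the minor given by $\alpha_1-\alpha_0$ has positive valuation. The minor given by $\alpha'_1-\alpha'_0$ has positive valuation exactly when $\zeta=1$. Since $b_L\equiv\alpha'_1/\alpha'_0$, we conclude that for $t>0$
\begin{equation}\label{e:gap}
v(a_L-b_L)\ge1\ \text{ if }\zeta=1,\qquad v(a_L-b_L)=0\ \text{ if }\zeta\ne1.
\end{equation}

\emph{Step 3: the Hilbert point.} Fix $\kappa=[\kappa_0:\dots:\kappa_n]$ with $\kappa_n=0$, with $\kappa_i<-1$ for $i<n$, and with the $\kappa_i$ distinct modulo $\Z$. On $L$ the coordinate $x_n$ is an $\OO$-linear combination of $x_0,x_1,x_2$, so $\kappa\notin\Trop(L)$. Let $X=L\sqcup q$, with $\tau(q)=\kappa$ and $q_n=1$.

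Restriction identifies $S_2/I_2$ with $\K[u_1,u_2,u_3]_2\oplus\K$. Every quadratic monomial other than $x_n^2$ vanishes at $q$ modulo $\varpi$. So if $\BB$ consists of $x_n^2$ and six other monomials, then $p_\BB$ is congruent modulo $\varpi$, up to sign, to the determinant of the restrictions of these six to $L$.

For $\BB_0$ take the six quadratic monomials in $x_0,x_1,x_2$. Then $p_{\BB_0}$ is a unit. For $\BB_1$ take the monomials whose restrictions are, modulo $\varpi$ and up to units,
\[
u_1^2,\ \ u_3^2,\ \ u_2(u_1-\alpha_1u_2),\ \ u_2(u_2-\beta'_0u_3),\ \ u_3(u_1-\alpha_0u_2),\ \ u_1(u_2-\beta'_1u_3).
\]
Their determinant is $\pm(\alpha_1\beta'_0-\alpha_0\beta'_1)=\pm\alpha_0\beta'_0(a_L-b_L)$. The number $\theta=v(p_{\BB_1}/p_{\BB_0})$ is a difference of two coordinates of $\tau_2(X)$. By \eqref{e:gap}, for $t>0$ it satisfies
\begin{equation}\label{e:theta}
\theta\ge1\ \text{ if }\zeta=1,\qquad\theta=0\ \text{ if }\zeta\ne1.
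\end{equation}

\emph{Step 4: passing to the limit.} Let $Z_\zeta(t)=\Trop(L)\sqcup\{\kappa\}$. Any scheme with Hilbert polynomial $p$ contains a plane, with a residual sheaf of length one. If its tropicalization is $Z_\zeta(t)$, it must be a plane together with an isolated point over $\kappa$. This plane has Pl\"ucker valuations $\omega_\zeta(t)$, because a tropical linear space determines its tropical Pl\"ucker vector \cite{SS}, \cite[\S4.4]{MS}.

Let $\Gamma$ be the closure of the set of all triples $([L\sqcup q],L,q)$, where $L$ is a plane and $q\notin L$. Over the locus $q\notin L$ it is the graph of a morphism. Define
\[
Q_\zeta=\{(\xi,t)\in P\times[0,1]\mid(\xi,-\omega_\zeta(t),\kappa)\in\tau(\Gamma)\text{ and $\xi$ satisfies \eqref{e:theta}}\}.
\]
By subsection \ref{ss:points}, $Q_\zeta$ is compact if $P$ is closed. If $P$ is a subpolyhedron, then $Q_\zeta$ is a finite union of polyhedra, each closed in its stratum. In both cases its projection to $[0,1]$ is closed. By the hypothesis on $P$ and Step 3, this projection contains $(0,1]$, so it contains $0$.

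The two values of $\zeta$ thus give points $\tau_2(L\sqcup q)$ and $\tau_2(L'\sqcup q')$ of $P$. They are distinct by \eqref{e:theta}. Both planes have Pl\"ucker valuations $\omega_\zeta(0)$, and both points lie over $\kappa$.

\emph{Step 5: initial ideals.} Let $H$ be the span of $L$ and $q$. Each Pl\"ucker coordinate of $H$ is a sum of four terms whose valuations are distinct modulo $\Z$. So $\tau_1(H)$ is determined by $\omega_\zeta(0)$ and $\kappa$. We have $I=I_H+I_LI_q$, hence
\[
\ini_w(I)\supset\ini_w(I_H)+\ini_w(I_L)\ini_w(I_q).
\]
Inside a $\PP^3$, both $I$ and the right-hand side are a linear form times the ideal of a point. They have the same Hilbert function, so equality holds. For $w$ outside finitely many hyperplanes, the three linear initial ideals are monomial and depend only on the tropical Pl\"ucker vectors. So they are the same for $L'\sqcup q'$.
\end{proof}

An \emph{extra structure} is a rule assigning to each subscheme $X$ an object $\mathcal E(X)$ that depends only on $\tau_{m_0}(X)$ and determines $\Trop(X)$. Call it \emph{local} if $\mathcal E(X_1)$ and $\mathcal E(X_2)$ determine $\mathcal E(X_1\sqcup X_2)$ whenever the two schemes are disjoint and have disjoint tropicalizations. By theorem \ref{t:main}, $\WTrop$ is an extra structure, and it is local.

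\begin{cor}\label{c:nogo}
Let $\mathcal E$ be an extra structure that is local, or that is determined by the ideals $\ini_w(I)$ for general $w$. Then no subpolyhedron and no closed subset of $\Trop(\Hilb_n(p))$ maps bijectively onto $\{\mathcal E(X)\mid[X]\in\Hilb_n(p)\}$.
\end{cor}

\begin{proof}
Such a subset would satisfy the hypothesis of theorem \ref{t:nogo}. Planes and points have $m_0=1$, so $\mathcal E(L)=\mathcal E(L')$ and $\mathcal E(q)=\mathcal E(q')$. Under either assumption on $\mathcal E$, the two distinct points given by that theorem have the same image.
\end{proof}

\end{document}
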